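\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\ba}{\boldsymbol a}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lspan}{span}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

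\begin{document}
\title[Stability of the Schur-Horn theorem]{Diagonals of self-adjoint operators:\\ stability of the Schur-Horn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Schur-Horn theorem is stable, uniformly in the dimension and in the spectrum. If a real or complex self-adjoint matrix $A$ has diagonal $\ba$, and $\bd$ is majorized by the eigenvalues of $A$, then there is a matrix $B$ with the same eigenvalues and with diagonal $\bd$ such that
\[
\|A-B\|_2^2\le C\,(\lambda_{\max}(A)-\lambda_{\min}(A))\,\|\ba-\bd\|_1,
\]
where $C$ is an absolute constant. The estimate is optimal apart from the value of $C$. We deduce the corresponding result for every compact self-adjoint operator and every one of its diagonals. It holds on the exact unitary orbit, in the operator norm and in each Schatten norm of order $p\ge2$ in which the operator is finite. The main ingredient is a rounding theorem, which moves a matrix from the convex hull of a unitary orbit to a nearby point of the orbit without changing its diagonal.
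\end{abstract}

\keywords{diagonals of self-adjoint operators, the Schur-Horn theorem, majorization, stability, compact operators, frames}
\subjclass[2020]{Primary: 47B15, 15A42, Secondary: 47A55, 42C15}
\maketitle

\section{Introduction}

By the theorem of Schur and Horn \cite{horn,schur}, a self-adjoint matrix with eigenvalues $\bl=(\lambda_1,\ldots,\lambda_n)$ and diagonal $\bd=(d_1,\ldots,d_n)$ exists exactly when $\bl$ majorizes $\bd$. This relation, written $\bd\prec\bl$, means that the nonincreasing rearrangements satisfy
\begin{equation}\label{maj}
\sum_{i=1}^n d_i=\sum_{i=1}^n\lambda_i
\qquad\text{and}\qquad
\sum_{i=1}^j d_i^\downarrow\le\sum_{i=1}^j\lambda_i^\downarrow\quad\text{for }j<n.
\end{equation}
The theorem is the model for the convexity theorems of Kostant \cite{ko}, Atiyah \cite{at}, and Guillemin and Sternberg \cite{gs}.

In infinite dimensions one studies the set $\mathcal D(T)$ of the diagonals of an operator $T$ in all orthonormal bases. Gohberg and Markus \cite{gm} and Arveson and Kadison \cite{ak} treated trace class operators, while Kaftal and Weiss \cite{kw} and Loreaux and Weiss \cite{lw} treated positive compact operators. Bownik and Jasper \cite{bj1} described $\mathcal D(T)$ for all compact self-adjoint $T$ up to the so-called kernel problem, which they have recently solved \cite{bj3}. Thus, the existence question for compact operators is settled.

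Existence theorems do not tell us where in the unitary orbit a given diagonal is attained. In particular, they do not say whether an operator with almost the right diagonal is close to one with exactly the right diagonal. This is the question we answer.

\begin{problem}\label{prob}
Let $T$ be a compact self-adjoint operator with diagonal $\ba$ in a fixed orthonormal basis, and let $\bd\in\mathcal D(T)$. Estimate the distance from $T$ to the set
\[
\{UTU^*: U\text{ is unitary and }UTU^*\text{ has diagonal }\bd\}
\]
in terms of $\ba-\bd$, independently of the dimension and of the distribution of the eigenvalues.
\end{problem}

Two special situations have been studied, both in finite dimensions. In the first one the matrix is fixed. Chen and Li \cite{cl} proved that a sufficiently small admissible perturbation of the eigenvalues, of size $\eps$, can be realized by a perturbation of the matrix of size $O(\eps^{1/2})$ that keeps the diagonal. Their constants depend on the dimension and on the matrix.

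In the second situation $T$ is a projection of rank $m$ on an $n$-dimensional space, $\bd$ is the constant sequence $m/n$, and $|a_i-m/n|\le\eps m/n$. Cahill and Casazza \cite{cc} showed that this case of Problem \ref{prob} is equivalent to the Paulsen problem in frame theory. For many years no bound independent of $n$ was known. Kwok, Lau, Lee, and Ramachandran \cite{kllr} bounded the squared Hilbert-Schmidt distance by $O(\eps m^{13/2})$, and Hamilton and Moitra \cite{hm} improved this to $O(\eps m^2)$. For complex scalars the optimal order $\eps m$ was reached in \cite{cp}.

The goal of this paper is to solve Problem \ref{prob} for arbitrary spectra and arbitrary diagonals. Matrices have entries in $\F=\R$ or $\F=\C$. We write $\diag A$ for the diagonal of $A$ in the standard basis $(e_i)$, and $\sigma(A)$ for its spectrum. The symbol $\|\cdot\|_p$ stands for the $\ell^p$ norm of a sequence and for the Schatten norm of an operator, so that $\|\cdot\|_2$ is the Hilbert-Schmidt norm and $\|\cdot\|_\infty$ is the operator norm. Our main result for matrices is the following.

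\begin{thm}\label{main}
Let $A$ be a self-adjoint $n\times n$ matrix over $\F$ with eigenvalue list $\bl$, and let $\bd\prec\bl$. Then there is a self-adjoint matrix $B$ over $\F$ with eigenvalue list $\bl$ and diagonal $\bd$ such that
\begin{equation}\label{main1}
\|A-B\|_2^2\le C_0\,\diam\sigma(A)\,\|\diag A-\bd\|_1,
\qquad\text{where } C_0=2\cdot10^7.
\end{equation}
\end{thm}

We have not tried to optimize $C_0$. In the other respects \eqref{main1} is sharp, see Remark \ref{sharp}. No assumption is made on multiplicities or on gaps between the eigenvalues, and any of the inequalities in \eqref{maj} may be equalities. This uniformity allows us to pass to infinite dimensions.

\begin{thm}\label{maincpt}
Let $T$ be a compact self-adjoint operator on a complex Hilbert space with orthonormal basis $(e_i)_{i=1}^\infty$, and let $\bd\in\mathcal D(T)$. Let $2\le p\le\infty$ be such that $\|T\|_p<\infty$. Then there is a unitary $U$ such that $\diag(UTU^*)=\bd$ and
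\[
\|UTU^*-T\|_p^2\le 15\,C_0\,\diam\sigma(T)\,\|\diag T-\bd\|_1 .
\]
\end{thm}

The choice $p=\infty$ is available for every compact operator. The conclusion concerns the unitary orbit itself rather than its closure, so the dimension of the kernel is preserved. Moreover, the terms of $\diag T-\bd$ are not required to sum to zero.

Theorem \ref{main} also yields a version of the theorem of Chen and Li with an absolute constant and with no smallness assumption, see Corollary \ref{joint}, and a stability theorem for frames with any prescribed spectrum and norms, see Corollary \ref{frames}. The Paulsen problem, over either field, is the case of the latter in which the spectrum and the norms are both constant.

One cannot prove Theorem \ref{main} by correcting the spectral projections of $A$ separately, since the corrected projections need not commute. Instead we leave the orbit and come back to it later. In the first step we find a matrix with diagonal exactly $\bd$ in the convex hull of the orbit, see Theorem \ref{convex}. Here a maximal inequality selects the spectral levels at which majorization can be used without loss. The return to the orbit is provided by the following rounding theorem, which is of independent interest.

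\begin{thm}\label{round}
Let $B_0$ be a self-adjoint matrix over $\F$ with eigenvalue list $\bmu$, and let $\bmu\prec\bl$. Then there is a self-adjoint matrix $B$ over $\F$ with eigenvalue list $\bl$ such that
\[
\diag B=\diag B_0\qquad\text{and}\qquad \|B-B_0\|_2^2\le 201^2\,\big(\|\bl\|_2^2-\|\bmu\|_2^2\big).
\]
\end{thm}

For a diagonal matrix $B_0$ this is Horn's theorem, and then $\|B-B_0\|_2^2=\|\bl\|_2^2-\|\bmu\|_2^2$. Theorem \ref{round} takes up the second and third steps. In the second step we maximize a convex function over a slice of the convex hull and derive a second order necessary condition, see Lemma \ref{second}. In the third step we test this condition on a random matrix with zero diagonal, see Lemma \ref{block}. The fourth step combines these results into Theorem \ref{main}. The fifth and last step is the passage to compact operators, where we rely on the characterization of diagonals in \cite{bj1}.

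Perturbing an extreme point inside an affine slice is the idea behind rank reduction in semidefinite programming, due to Barvinok \cite{bar} and Pataki \cite{pat}. Random perturbations which are adjusted to satisfy linear constraints were used for the Paulsen problem in \cite{kllr}. Unlike \cite{hm,kllr}, we do not use operator scaling or radial isotropic position.

\section{Preliminary results on majorization}

This section collects notation and a few elementary facts. We equip self-adjoint $n\times n$ matrices with the real inner product $\langle A,B\rangle=\tr(AB)$, and we denote by $\bl(B)=(\lambda_k(B))_{k=1}^n$ the eigenvalues of $B$ in nonincreasing order. Until Section \ref{S7} the sequence $\bl\in\R^n$ is always nonincreasing. Let
\[
\K_{\bl}=\{B=B^*:\bl(B)\prec\bl\}.
\]
By Ky Fan's principle, $\lambda_1(B)+\ldots+\lambda_j(B)$ is the maximum of $\langle P,B\rangle$ over projections $P$ of rank $j$, and every maximizer commutes with $B$. It follows that $\K_{\bl}$ is compact and convex, and that for every self-adjoint $M$,
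\begin{equation}\label{fan}
\langle M,B\rangle\le\sum_k\lambda_k(M)\lambda_k(B)\le\sum_k\lambda_k(M)\lambda_k\qquad\text{for }B\in\K_{\bl}.
\end{equation}
The last sum is the maximum of $\langle M,\cdot\rangle$ on $\K_{\bl}$. See \cite{bh,moa} for these and other standard facts about majorization.

\begin{defn}\label{deltadef}
For $\bnu,\bd\in\R^n$ and $\alpha\in\R$ let
\[
\delta(\alpha,\bnu,\bd)=\sum_k(\nu_k-\alpha)_+-\sum_i(d_i-\alpha)_+ .
\]
\end{defn}

Then $\bd\prec\bnu$ if and only if the two sequences have the same sum and $\delta(\alpha,\bnu,\bd)\ge0$ for all $\alpha$. We will need an approximate form of this fact.

\begin{lem}\label{approx}
Suppose that $\delta(\alpha,\bnu,\bd)\ge-\theta$ for all $\alpha\in\R$. Then there is $\bd'\prec\bnu$ such that $\|\bd-\bd'\|_1\le2\theta+|\sum_i(d_i-\nu_i)|$.
\end{lem}

\begin{proof}
Assume that $\bnu$ is nonincreasing. By duality, the $\ell^1$ distance from $\bd$ to the convex set $\{\bd':\bd'\prec\bnu\}$ equals $\sum_i x_id_i-\sum_i x_i^\downarrow\nu_i$ for some $x\in[-1,1]^n$. After permuting $\bd$ we may assume that $x$ is nonincreasing. The distance is then
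\[
\sum_{j<n}(x_j-x_{j+1})\sum_{i\le j}(d_i-\nu_i)+x_n\sum_{i\le n}(d_i-\nu_i),
\]
and $\sum_{i\le j}(d_i-\nu_i)\le-\delta(\nu_j,\bnu,\bd)\le\theta$.
\end{proof}

\begin{defn}
The \emph{deficit} of $B\in\K_{\bl}$ is $\Delta(B)=\sum_k\lambda_k(\lambda_k-\lambda_k(B))$.
\end{defn}

The next lemma shows that the deficit is nonnegative and vanishes only when $\bl(B)=\bl$.

\begin{lem}\label{deficit}
Let $\bmu\prec\bl$ be nonincreasing sequences and let $\Delta=\sum_k\lambda_k(\lambda_k-\mu_k)$. Then
\[
\|\bl-\bmu\|_2^2\le\Delta\le\|\bl\|_2^2-\|\bmu\|_2^2\le2\Delta .
\]
\end{lem}

\begin{proof}
Summation by parts shows that $s=\sum_k\mu_k(\lambda_k-\mu_k)\ge0$. We have $\Delta=\|\bl-\bmu\|_2^2+s$ and $\|\bl\|_2^2-\|\bmu\|_2^2=\Delta+s$.
\end{proof}

We shall meet twice a pair of self-adjoint matrices $X$ and $Z$ such that $Xe_i=x_ie_i$ and $Zu_k=z_ku_k$, where $(u_k)$ is another orthonormal basis. In this situation we write
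\begin{equation}\label{pi}
\pi_{ik}=|\langle u_k,e_i\rangle|^2,\qquad r_{ik}=|x_i-z_k|,\qquad\text{so that}\quad \|X-Z\|_2^2=\sum_{i,k}\pi_{ik}r_{ik}^2 .
\end{equation}
The matrix $(\pi_{ik})$ is doubly stochastic. The following lemma compares $|Z-c|$ with $|X-c|$.

\begin{lem}\label{layer}
Let $\Omega\subset\{1,\ldots,n\}$, $c\in\R$, and $\rho\ge0$. Let $\Lambda$ be the set of pairs $(i,q)$ with $q\in\Omega$ and $\rho<|z_q-c|\le2r_{iq}$. Then for every vector $\psi$,
\[
\sum_{q\in\Omega}|z_q-c|\,|\langle\psi,u_q\rangle|^2\le4\langle|X-c|\psi,\psi\rangle+\bigg(\rho+2\sum_{(i,q)\in\Lambda}\pi_{iq}r_{iq}\bigg)\|\psi\|^2 .
\]
\end{lem}

\begin{proof}
Let $P_t$ and $Q_t$ be the projections onto $\lspan\{u_q:q\in\Omega,\ |z_q-c|>t\}$ and $\lspan\{e_i:|x_i-c|\le t/2\}$. The left-hand side equals $\int_0^\infty\|P_t\psi\|^2dt$. The range $t\le\rho$ contributes at most $\rho\|\psi\|^2$. For $t>\rho$ we use
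\[
\|P_t\psi\|^2\le2\|\psi-Q_t\psi\|^2+2\|P_tQ_t\|_2^2\|\psi\|^2 .
\]
We have $\int_0^\infty\|\psi-Q_t\psi\|^2dt=2\langle|X-c|\psi,\psi\rangle$ and
\[
\int_\rho^\infty\|P_tQ_t\|_2^2\,dt=\sum_i\sum_{q\in\Omega}\pi_{iq}\,\big|\{t>\rho:2|x_i-c|\le t<|z_q-c|\}\big| .
\]
The last set has measure at most $r_{iq}$, and it is empty unless $(i,q)\in\Lambda$.
\end{proof}

\section{Correcting the diagonal in the convex hull}

In this section we prove the convex relaxation of Theorem \ref{main}.

\begin{thm}\label{convex}
Let $A$ be a self-adjoint matrix with eigenvalue list $\bl$, and let $\bd\prec\bl$. Then there is $B\in\K_{\bl}$ such that $\diag B=\bd$ and
\[
\langle A,A-B\rangle\le350\,\diam\sigma(A)\,\|\diag A-\bd\|_1 .
\]
\end{thm}

The quantity $\varphi(B)=\langle A,A-B\rangle$ controls both the distance to $A$ and the deficit. Indeed, for $B\in\K_{\bl}$ the inequality $\|B\|_2\le\|A\|_2$ and \eqref{fan} give
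\begin{equation}\label{phi}
\|A-B\|_2^2\le2\varphi(B)\qquad\text{and}\qquad\Delta(B)\le\varphi(B).
\end{equation}
We first replace the constraint $\diag B=\bd$ with a penalty.

\begin{lem}\label{penalty}
Assume in addition that $\sigma(A)\subset[0,1]$. Let $L\ge4$, and let $B$ minimize $\varphi(B)+L\|\diag B-\bd\|_1$ on $\K_{\bl}$. Then $\|\diag B-\bd\|_1\le64\varphi(B)/L^2$.
\end{lem}

\begin{proof}
Let $(b_i)=\diag B$, $\bmu=\bl(B)$, and $r=\sum_i|b_i-d_i|$. By the sum rule for subdifferentials \cite{rock}, there is a diagonal matrix $X$ with entries $x_i\in[-L,L]$ such that $x_i=L\sgn(d_i-b_i)$ whenever $d_i\ne b_i$, and $B$ maximizes $\langle A+X,\cdot\rangle$ on $\K_{\bl}$.

Let $y_1\ge\ldots\ge y_n$ be the eigenvalues of $A+X$. When $y_j>y_{j+1}$, let $P_j$ be the spectral projection of $A+X$ corresponding to $y_1,\ldots,y_j$. Then
\[
\sum_ky_k\lambda_k=\langle A+X,B\rangle=\sum_{j:\,y_j>y_{j+1}}(y_j-y_{j+1})\langle P_j,B\rangle+y_n\tr B .
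\]
Since $\langle P_j,B\rangle\le\sum_{k\le j}\mu_k\le\sum_{k\le j}\lambda_k$, we deduce that
\begin{equation}\label{tight}
\langle P_j,B\rangle=\sum_{k\le j}\mu_k=\sum_{k\le j}\lambda_k\qquad\text{whenever }y_j>y_{j+1}.
\end{equation}
Hence, there is an orthonormal basis $(u_k)$ with $(A+X)u_k=y_ku_k$ and $Bu_k=\mu_ku_k$. We apply the notation \eqref{pi} to $X$ and $Z=A+X-B$, so that $z_k=y_k-\mu_k$ and $\|X-Z\|_2=\|A-B\|_2$.

Define a nondecreasing function $\beta:\R\to[0,1]$ by
\[
\beta(s)=\lambda_{j+1},\qquad\text{where }j=\#\{k:y_k>s\}\text{ and }\lambda_{n+1}=0.
\]
For this $j$ we have $\sum_{k\le j}\mu_k=\sum_{k\le j}\lambda_k$. Since $\bmu\prec\bl$, this forces $\mu_j\ge\lambda_j$ if $j>0$, and $\mu_{j+1}\le\lambda_{j+1}$ if $j<n$. Consequently, for every $s\in\R$,
\begin{equation}\label{beta}
\mu_k\ge\beta(s)\ \text{ if }y_k>s,\qquad\mu_k\le\beta(s)\ \text{ if }y_k\le s,\qquad\delta(\beta(s),\bl,\bmu)=0 .
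\end{equation}

Let $\theta=2/L\le1/2$. By the weak type $(1,1)$ inequality for the uncentered maximal function of the measure $d\beta$, all $s$ outside a set of measure at most $2/\theta=L$ satisfy
\begin{equation}\label{good}
|\beta(s')-\beta(s)|\le\theta|s'-s|\qquad\text{for all }s'\in\R.
\end{equation}
Fix such an $s$ in the interval $(-L+1,L)$, and put $\alpha=\beta(s)$ and $t=s-\alpha\in(-L,L)$. By \eqref{beta} we have $\beta(s')\le\mu_k\le\beta(y_k)$ for all $s'<y_k$. Together with \eqref{beta} and \eqref{good} this shows that
\begin{equation}\label{cone}
\mu_k-\alpha\quad\text{lies between}\quad0\quad\text{and}\quad\theta(y_k-s).
\end{equation}
In particular, $z_k-t=(y_k-s)-(\mu_k-\alpha)$ has the sign of $y_k-s$, and $|z_k-t|\ge|y_k-s|/2$.

The set $S=\{i:x_i>t\}$ contains every $i$ with $d_i>b_i$ and no $i$ with $d_i<b_i$. As $\sum_i b_i=\sum_i d_i$, we have $\sum_{i\in S}(d_i-b_i)=r/2$. By $\bd\prec\bl$ and \eqref{beta},
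\[
\sum_{i\in S}(d_i-\alpha)\le\sum_k(\lambda_k-\alpha)_+=\sum_{i,k}\pi_{ik}(\mu_k-\alpha)_+ .
\]
Since $b_i-\alpha=\sum_k\pi_{ik}(\mu_k-\alpha)$, it follows that
\[
\frac r2\le\sum_{i\notin S}\sum_k\pi_{ik}(\mu_k-\alpha)_++\sum_{i\in S}\sum_k\pi_{ik}(\alpha-\mu_k)_+ .
\]
In each nonzero term $t$ lies between $x_i$ and $z_k$, and therefore $|y_k-s|\le2r_{ik}$. By \eqref{cone},
\[
\frac r2\le\theta\sum_{i,k}\pi_{ik}|y_k-s|\,\mathbf 1_{\{|y_k-s|\le2r_{ik}\}} .
\]
This holds for $s$ in a set of measure at least $L-1\ge L/2$. Integrating in $s$ and using \eqref{pi} and \eqref{phi}, we obtain $rL/4\le4\theta\|A-B\|_2^2\le16\varphi(B)/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
The case of a scalar matrix is trivial. Since $\tr A=\tr B$, the statement is invariant under translation and scaling, so we may assume that $\lambda_1=1$ and $\lambda_n=0$. Let $V(L)$ be the minimum in Lemma \ref{penalty}, attained at $B_L$. Then
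\[
V(2L)\le V(L)+L\|\diag B_L-\bd\|_1\le(1+64/L)V(L).
\]
Testing with $B=A$ gives $V(128)\le128\|\diag A-\bd\|_1$. Hence, for every $j\ge7$,
\[
V(2^j)\le V(128)\prod_{l=1}^\infty(1+2^{-l})\le128\,e\,\|\diag A-\bd\|_1\le350\|\diag A-\bd\|_1 .
\]
Any limit point of the sequence $(B_{2^j})$ has the required properties.
\end{proof}

\section{Necessary conditions for an extremal matrix}\label{S4}

We turn to Theorem \ref{round}. In this section we introduce an extremal problem and find the conditions that its solution must satisfy. We make the following generic assumption, which will later be removed by approximation:
\begin{equation}\label{generic}
\begin{gathered}
\lambda_1>\ldots>\lambda_n,\qquad B_0\in\K_{\bl},\qquad f_j(B_0)<0\quad\text{for }1\le j<n,\\
\text{all off-diagonal entries of }B_0\text{ are nonzero}.
\end{gathered}
\end{equation}
Here $f_j(B)=\sum_{k\le j}(\lambda_k(B)-\lambda_k)$, which is a convex function of $B$. Put $\kappa=1/5000$, and let $B$ be a maximizer of
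\[
\Psi(B)=\sum_k\lambda_k\lambda_k(B)+\kappa\langle B_0,B\rangle
\qquad\text{on the set}\quad
\mathcal S=\{B\in\K_{\bl}:\diag B=\diag B_0\}.
\]
The inequality $\Psi(B)\ge\Psi(B_0)$ gives $\kappa\langle B_0,B_0-B\rangle\le\Delta(B_0)$. Hence, by Lemma \ref{deficit},
\begin{equation}\label{step}
\|B-B_0\|_2^2=\|B\|_2^2-\|B_0\|_2^2+2\langle B_0,B_0-B\rangle\le(2+2/\kappa)\Delta(B_0).
\end{equation}
Our aim is to show that $\Delta(B)\le\Delta(B_0)/4$.

Let $\bmu=\bl(B)$, and fix an orthonormal basis with $Bu_k=\mu_ku_k$. For any matrix $N$ we write $N_{pq}=\langle Nu_q,u_p\rangle$, whereas $\diag N$ still refers to the standard basis. Let $P_j$ be the projection onto $\lspan\{u_1,\ldots,u_j\}$, and let $J=\{j:1\le j<n,\ f_j(B)=0\}$.

\begin{defn}
Cut the set $\{1,\ldots,n\}$ between $j$ and $j+1$ for every $j\in J$. The resulting intervals of integers are called \emph{blocks}. For a block $W$ let
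\[
I_W=\Big[\min_{k\in W}\lambda_k,\ \max_{k\in W}\lambda_k\Big]
\qquad\text{and}\qquad
\Delta_W=\sum_{k\in W}\lambda_k(\lambda_k-\mu_k).
\]
\end{defn}

The intervals $I_W$ are pairwise disjoint and $\Delta(B)=\sum_W\Delta_W$. We have $(\mu_k)_{k\in W}\prec(\lambda_k)_{k\in W}$, so that $\mu_k\in I_W$ for $k\in W$. In particular, $\mu_j>\mu_{j+1}$ for $j\in J$. For such $j$ the function $f_j$ is smooth near $B$, and second order perturbation theory \cite[Chapter II]{kato} gives
\begin{equation}\label{pert}
f_j(B+N)=\langle P_j,N\rangle+\sum_{p\le j<q}\frac{|N_{pq}|^2}{\mu_p-\mu_q}+O(\|N\|_2^3).
\end{equation}

\begin{lem}\label{second}
There exist a real diagonal matrix $X$ and a self-adjoint matrix $Z$ with $Zu_k=z_ku_k$ such that
\begin{equation}\label{first}
Z-X=\kappa(B_0-B)
\end{equation}
and the following two statements hold for every block $W$.
\begin{enumerate}
\item[(i)] If $k<l$ belong to $W$, then $\lambda_k-\lambda_l\le|z_k-z_l|$.
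\item[(ii)] Let $N$ be a self-adjoint matrix such that $\diag N=0$ and $N_{pq}=0$ for all $p,q\notin W$. For $k<l$ in $W$ let $h_{kl}>0$ satisfy $h_{kl}\ge\mu_k-\mu_l$. Then
\begin{equation}\label{second1}
\sum_{\substack{k,l\in W\\k<l}}\frac{\lambda_k-\lambda_l}{h_{kl}}|N_{kl}|^2\le\sum_{k\in W}\sum_{q\notin W}\Big(\kappa+\frac{z_k-z_q}{\mu_k-\mu_q}\Big)|N_{kq}|^2 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=\sum_k\lambda_ku_ku_k^*$. By \eqref{fan}, for every unitary $U$ and every $B'\in\mathcal S$,
\begin{equation}\label{minor}
\langle UYU^*+\kappa B_0,B'\rangle\le\Psi(B')\le\Psi(B)=\langle Y+\kappa B_0,B\rangle .
\end{equation}
In particular, $B$ maximizes a linear functional on $\mathcal S$. This set is given by affine equations and the convex inequalities $f_j\le0$, which are strict at $B_0$. By the Karush-Kuhn-Tucker theorem \cite[\S28]{rock}, there are a real diagonal matrix $X$ and real numbers $c_j$ such that
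\begin{equation}\label{kkt}
Y+\kappa B_0+X=\sum_{j\in J}c_jP_j .
\end{equation}
Let $\omega_k=\sum_{j\in J,\,j\ge k}c_j$, and define $Z$ by $z_k=\omega_k-\lambda_k-\kappa\mu_k$. Then \eqref{first} holds. Since $\omega_k$ is constant on each block, so does (i).

We claim that the projections $P_j$, $j\in J$, are linearly independent modulo diagonal matrices. Suppose that a linear combination $D$ of them is diagonal. Then $D$ commutes with $X$, $Y$, and all $P_j$. By \eqref{kkt} it commutes with $B_0$, so it is scalar by \eqref{generic}. As $Du_n=0$, we get $D=0$, and the claim follows.

Thus, the equations $\diag B'=\diag B_0$ and $f_j(B')=0$, $j\in J$, define a smooth manifold near $B$, which is locally contained in $\mathcal S$. Let $N$ be as in (ii). For $j\in J$ the number $\langle P_j,N\rangle$ is either $0$ or $\tr N=0$. Hence, $N$ is tangent to this manifold, and the manifold contains a curve $B(t)=B+tN+t^2N'+O(t^3)$. We have $\diag N'=0$, and \eqref{pert} determines $\langle P_j,N'\rangle$ for $j\in J$. By \eqref{kkt},
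\begin{equation}\label{curv}
\langle Y+\kappa B_0,N'\rangle=-\sum_{j\in J}c_j\sum_{p\le j<q}\frac{|N_{pq}|^2}{\mu_p-\mu_q}=-\sum_{k\in W}\sum_{q\notin W}\frac{\omega_k-\omega_q}{\mu_k-\mu_q}|N_{kq}|^2 .
\end{equation}

For $p<q$ put $h_{pq}=\mu_p-\mu_q$ if exactly one of $p,q$ is in $W$, and $h_{pq}=1+\mu_p-\mu_q$ if neither is. Let $K$ be the skew-adjoint matrix with $K_{pp}=0$ and $K_{pq}=-N_{pq}/h_{pq}$ for $p<q$. By \eqref{minor}, the function $\langle e^{tK}Ye^{-tK}+\kappa B_0,B(t)\rangle$ has a local maximum at $t=0$. Therefore, its coefficient of $t^2$ satisfies
\[
\langle Y+\kappa B_0,N'\rangle+\langle[K,Y],N\rangle-\tfrac12\langle[K,Y],[K,B]\rangle\le0 .
\]
The last two terms add up to
\[
\sum_{p<q}\frac{\lambda_p-\lambda_q}{h_{pq}}\Big(2-\frac{\mu_p-\mu_q}{h_{pq}}\Big)|N_{pq}|^2\ge\sum_{p<q}\frac{\lambda_p-\lambda_q}{h_{pq}}|N_{pq}|^2 .
\]
Combining this with \eqref{curv} and $\omega_k-\lambda_k=z_k+\kappa\mu_k$ yields \eqref{second1}.
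\end{proof}

\section{Restoring the eigenvalues}

The purpose of this section is to prove the following result. By Lemma \ref{deficit} it implies Theorem \ref{round}.

\begin{thm}\label{round2}
For every $B_0\in\K_{\bl}$ there is a self-adjoint matrix $B$ such that $\bl(B)=\bl$, $\diag B=\diag B_0$, and $\|B-B_0\|_2\le201\,\Delta(B_0)^{1/2}$.
\end{thm}

In the next two lemmas we keep the assumptions and notation of Section \ref{S4}, and we apply \eqref{pi} to the matrices $X$ and $Z$ from Lemma \ref{second}. If $Z$ were equal to $X$, then by Lemma \ref{second}(i) two eigenvectors $u_k$, $u_l$ from the same block would have disjoint supports, and $N=u_ku_l^*+u_lu_k^*$ would violate \eqref{second1}. Every block would then be a singleton, and the deficit would vanish. We shall make this argument quantitative. The difficulty is that the denominators on the right of \eqref{second1} can be arbitrarily small, and we compensate for them with weights.

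Fix a block $W$ with $\Delta_W>0$ and write $I_W=[\alpha,\beta]$. Unless stated otherwise, the indices $k$ and $l$ run over $W$. The block has at least two elements, and the majorization inequalities inside it are strict, so $\alpha<\mu_k<\beta$. Define
\begin{equation}\label{weights}
\begin{gathered}
v_k=\lambda_k-\mu_k,\qquad g_k=\min\{|v_k|,\ \beta-\mu_k,\ \mu_k-\alpha\},\qquad\tau=\sum_kg_k,\\
h_{kl}=\mu_k-\mu_l+g_k+g_l\qquad\text{for }k<l.
\end{gathered}
\end{equation}
Since $g_k=0$ only when $v_k=0$, and $\bl$ is strictly decreasing, we have $\tau>0$ and $h_{kl}>0$. By Lemma \ref{deficit}, and because $\mu_q\notin I_W$ for $q\notin W$,
\begin{equation}\label{gbound}
g_k\le\Delta_W^{1/2}\qquad\text{and}\qquad g_k\le|\mu_k-\mu_q|\quad\text{for }q\notin W.
\end{equation}
The following lemma says that the weights are nevertheless large enough to detect the deficit.

\begin{lem}\label{gain}
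We have
\[
\sum_{k<l}\frac{g_kg_l(\lambda_k-\lambda_l)^2}{h_{kl}}\ge\frac{\tau\Delta_W}4 .
\]
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{gain1}
\frac{g_kg_l(\lambda_k-\lambda_l)}{h_{kl}}\ge\frac{|v_kv_l|}2\qquad\text{if }k<l\text{ and }v_k>0>v_l .
\end{equation}
For such a pair, $|v_k|\le\beta-\mu_k$, $|v_l|\le\mu_l-\alpha$, and
\[
\lambda_k-\lambda_l=\mu_k-\mu_l+|v_k|+|v_l|\ge h_{kl}.
\]
This proves \eqref{gain1} when $g_k=|v_k|$ and $g_l=|v_l|$. Suppose that $g_l<|v_l|$. Then $g_l=\beta-\mu_l<\mu_l-\alpha$. Since $\mu_k\ge\mu_l$, we also have $\beta-\mu_k<\mu_k-\alpha$, and hence $g_k=|v_k|$. Moreover, $h_{kl}\le\mu_k-\mu_l+(\beta-\mu_k)+g_l=2g_l$. Now \eqref{gain1} follows from $\lambda_k-\lambda_l\ge|v_l|$. The case $g_k<|v_k|$ is symmetric.

Since $\lambda_k-\lambda_l<0$ for $k>l$, and $\sum_kv_k=0$, \eqref{gain1} shows that the sum in the lemma is at least
\[
\frac12\sum_{v_k>0}\sum_{v_l<0}|v_kv_l|(\lambda_k-\lambda_l)=\frac14\Big(\sum_k|v_k|\Big)\sum_k\lambda_kv_k\ge\frac{\tau\Delta_W}4 .\qedhere
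\]
\end{proof}

We can now bound the deficit of one block. Let $\eta_W^2=\sum_{k\in W}\sum_i\pi_{ik}r_{ik}^2$.

\begin{lem}\label{block}
There is a number $\rho_W$ such that $0\le\rho_W\le|I_W|/2$ and
\[
\Delta_W\le336\,\eta_W^2+32\,\rho_W\sum_{(i,q)\in\Lambda_W}\pi_{iq}r_{iq},
\]
where $\Lambda_W$ is the set of all $(i,q)\in\{1,\ldots,n\}^2$ such that $\rho_W<2r_{iq}$ and $\dist(\mu_q,I_W)\le2r_{iq}$.
\end{lem}

\begin{proof}
\textbf{Step 1.} We construct the test matrix. Let $\epsilon_{kl}$, $k<l$, be independent random signs, and set
\[
c_{kl}=\frac{g_kg_l(\lambda_k-\lambda_l)}\tau,\qquad
M=\sum_{k<l}\epsilon_{kl}\sqrt{c_{kl}}\,(u_ku_l^*+u_lu_k^*),\qquad
G=\sum_kg_ku_ku_k^* .
\]
Let $\gamma_i=\langle Ge_i,e_i\rangle=\sum_kg_k\pi_{ik}$. If $\gamma_i=0$, then $\langle Me_i,e_i\rangle=0$, and we put $\xi_i=0$. Otherwise, we put $\xi_i=\langle Me_i,e_i\rangle/(2\gamma_i)$. Let $H$ be the diagonal matrix with entries $\xi_i$, and let
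\[
N=M-GH-HG .
\]
Then $\diag N=0$ and $N_{pq}=0$ for $p,q\notin W$. Moreover,
\begin{equation}\label{entries}
N_{kl}=\epsilon_{kl}\sqrt{c_{kl}}-(g_k+g_l)H_{kl}\quad\text{for }k<l,\qquad N_{kq}=-g_kH_{kq}\quad\text{for }q\notin W.
\end{equation}

\textbf{Step 2.} We estimate $H$. Let $s_i=\sum_kg_k\pi_{ik}r_{ik}$. For $k<l$ we have $\lambda_k-\lambda_l\le|I_W|$, and Lemma \ref{second}(i) gives $\lambda_k-\lambda_l\le r_{ik}+r_{il}$. Hence, when $\gamma_i>0$,
\[
\E\,\xi_i^2\le\frac1{\gamma_i^2}\sum_{k<l}c_{kl}\pi_{ik}\pi_{il}\le\min\Big\{\frac{|I_W|}{2\tau},\ \frac{s_i}{\tau\gamma_i}\Big\}.
\]
We have $\sum_i\gamma_i=\tau$, and $\sum_is_i\le\tau\eta_W$ by the Cauchy-Schwarz inequality. Therefore,
\begin{equation}\label{rho}
\rho_W:=\sum_kg_k\,\E\|Hu_k\|^2=\sum_i\gamma_i\,\E\,\xi_i^2\le\min\{|I_W|/2,\ \eta_W\}.
\end{equation}
Similarly, $s_i^2\le\gamma_i\sum_kg_k\pi_{ik}r_{ik}^2$ and $g_k\le\tau$ imply that
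\begin{equation}\label{moment}
\sum_kg_k\,\E\langle|X-z_k|Hu_k,Hu_k\rangle=\sum_is_i\,\E\,\xi_i^2\le\sum_{\gamma_i>0}\frac{s_i^2}{\tau\gamma_i}\le\eta_W^2 .
\end{equation}

\textbf{Step 3.} We apply the second order condition. By \eqref{entries},
\[
c_{kl}/2\le|N_{kl}|^2+(g_k+g_l)^2|H_{kl}|^2 .
\]
Multiply this by $(\lambda_k-\lambda_l)/h_{kl}$ and sum over $k<l$. Using Lemma \ref{gain}, both parts of Lemma \ref{second}, and $h_{kl}\ge g_k+g_l$, we obtain
\[
\frac{\Delta_W}8\le\sum_k\sum_{q\notin W}g_k^2\Big(\kappa+\frac{|z_k-z_q|}{|\mu_k-\mu_q|}\Big)|H_{kq}|^2+\sum_{k,l}g_k|z_k-z_l|\,|H_{kl}|^2 .
\]
Let $\Omega_k=\{q:\dist(\mu_q,I_W)\le|z_q-z_k|\}$, which contains $W$. For $q\notin\Omega_k$ the quotient in the first sum is at most $1$. For $q\in\Omega_k\setminus W$ we use the second inequality in \eqref{gbound}. Together with the first inequality in \eqref{gbound}, this gives
\[
\frac{\Delta_W}8\le\sum_kg_k\bigg(2\Delta_W^{1/2}\|Hu_k\|^2+\sum_{q\in\Omega_k}|z_q-z_k|\,|\langle Hu_k,u_q\rangle|^2\bigg).
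\]
Apply Lemma \ref{layer} with $\Omega=\Omega_k$, $c=z_k$, $\rho=\rho_W$, and $\psi=Hu_k$. The corresponding set $\Lambda$ is contained in $\Lambda_W$. Taking expectations and using \eqref{rho} and \eqref{moment}, we arrive at
\[
\frac{\Delta_W}8\le2\Delta_W^{1/2}\eta_W+4\eta_W^2+\eta_W^2+2\rho_W\sum_{(i,q)\in\Lambda_W}\pi_{iq}r_{iq}.
\]
It remains to note that $2\Delta_W^{1/2}\eta_W\le\Delta_W/16+16\eta_W^2$.
\end{proof}

The estimates for different blocks can be added because the intervals $I_W$ are disjoint.

\begin{proof}[Proof of Theorem \ref{round2}]
We claim that for every $B_0\in\K_{\bl}$ there is $B\in\K_{\bl}$ such that
\begin{equation}\label{onestep}
\diag B=\diag B_0,\qquad\Delta(B)\le\Delta(B_0)/4,\qquad\|B-B_0\|_2^2\le10002\,\Delta(B_0).
\end{equation}

Assume first that \eqref{generic} holds, and let $B$ be the maximizer from Section \ref{S4}. The last inequality in \eqref{onestep} is \eqref{step}. Fix a pair $(i,q)$, let $r=r_{iq}$, and consider the blocks $W$ with $\Delta_W>0$ and $(i,q)\in\Lambda_W$. Their intervals $I_W$ are disjoint and meet $[\mu_q-2r,\mu_q+2r]$. The blocks whose intervals are contained in it satisfy $\sum\rho_W\le\sum|I_W|/2\le2r$. There are at most two other blocks, and each of them has $\rho_W<2r$. Thus,
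\[
\sum_{W:\,(i,q)\in\Lambda_W}\rho_W\le6r_{iq}.
\]
We sum the estimate of Lemma \ref{block} over all blocks with $\Delta_W>0$. By \eqref{pi}, \eqref{first}, and \eqref{step},
\[
\Delta(B)\le(336+192)\|X-Z\|_2^2=528\,\kappa^2\|B-B_0\|_2^2\le1056(\kappa+\kappa^2)\Delta(B_0)\le\Delta(B_0)/4 .
\]

In the general case replace $\lambda_k$ by $\lambda_k+\eps(n+1-2k)$. The new sequence is strictly decreasing, it has the same sum, and its other partial sums are strictly larger. After a sufficiently small change of the off-diagonal entries of $B_0$, the assumption \eqref{generic} is satisfied. Letting both perturbations tend to zero and taking a limit point of the resulting matrices $B$ proves the claim.

Iterating \eqref{onestep} yields matrices $B_j\in\K_{\bl}$ with a common diagonal such that $\Delta(B_j)\le4^{-j}\Delta(B_0)$ and $\|B_{j+1}-B_j\|_2\le2^{-j}(10002\,\Delta(B_0))^{1/2}$. Their limit is within $201\,\Delta(B_0)^{1/2}$ of $B_0$. It has zero deficit, so its eigenvalue list is $\bl$.
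\end{proof}

\section{Main result for matrices}

In this section we prove Theorem \ref{main}, show that it is sharp, and derive two consequences.

\begin{proof}[Proof of Theorem \ref{main}]
Let $B_0\in\K_{\bl}$ be the matrix with diagonal $\bd$ given by Theorem \ref{convex}, and let $B$ be obtained from $B_0$ by Theorem \ref{round2}. By \eqref{phi},
\[
\|A-B\|_2\le\|A-B_0\|_2+201\,\Delta(B_0)^{1/2}\le203\,\langle A,A-B_0\rangle^{1/2}.
\]
Since $203^2\cdot350<C_0$, the estimate \eqref{main1} follows.
\end{proof}

\begin{remark}\label{sharp}
Let $A$ be the diagonal matrix with entries $(1,0)$, and let $\bd=(1-\eps,\eps)$. Every projection $B$ with diagonal $\bd$ satisfies $\|A-B\|_2^2=2\eps=\|\diag A-\bd\|_1$. By direct sums and scaling, \eqref{main1} is optimal up to the constant for all values of $\diam\sigma(A)$ and $\|\diag A-\bd\|_1$.

The $\ell^1$ norm cannot be replaced with any $\ell^q$ norm, $q>1$. Indeed, let $A$ be a rank one projection on $\F^{2n}$ whose diagonal equals $1/n$ on the first $n$ coordinates, and let $\bd$ equal $1/n$ on the last $n$ coordinates and $0$ elsewhere. Then $\|A-B\|_2^2=2$ for every admissible $B$, while $\|\diag A-\bd\|_q\to0$ as $n\to\infty$.

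Finally, the unitary that conjugates $A$ to $B$ need not be close to the identity. If $A$ is diagonal with entries $(1,\eps,0)$ and $\bd=(1,0,\eps)$, then it must interchange two coordinate axes.
\end{remark}

The eigenvalues and the diagonal can be perturbed at the same time. The next result says that the set of matrices with given data $(\bl,\bd)$ is H\"older continuous in these data with respect to the Hausdorff distance, uniformly in the dimension.

\begin{cor}\label{joint}
Let $A$ be a self-adjoint matrix with $\bl(A)=\bmu$, and let $\bd\prec\bl$. Suppose that all terms of $\bl$ and $\bmu$ lie in an interval of length $w$. Then there is a self-adjoint matrix $B$ with eigenvalue list $\bl$ and diagonal $\bd$ such that
\[
\|A-B\|_2^2\le2C_0\,w\,\big(\|\bl-\bmu\|_1+\|\diag A-\bd\|_1\big).
\]
\end{cor}

\begin{proof}
Let $A'$ have the eigenvectors of $A$ and the eigenvalues $\bl$. Then $\|A-A'\|_2^2\le w\|\bl-\bmu\|_1$ and $\|\diag A-\diag A'\|_1\le\|A-A'\|_1=\|\bl-\bmu\|_1$. Apply Theorem \ref{main} to $A'$.
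\end{proof}

Recall that the frame operator of vectors $f_1,\ldots,f_n\in\F^m$ is $\sum_if_if_i^*$.

\begin{cor}\label{frames}
Let $n\ge m$, and suppose that the frame operator of $f_1,\ldots,f_n\in\F^m$ has eigenvalues $\mu_1\ge\ldots\ge\mu_m$. Let $\lambda_1\ge\ldots\ge\lambda_m>0$, and let $\bd\in\R^n$ satisfy $\bd\prec(\lambda_1,\ldots,\lambda_m,0,\ldots,0)$. Then there are vectors $g_1,\ldots,g_n\in\F^m$ with $\|g_i\|^2=d_i$, whose frame operator has eigenvalues $\lambda_1,\ldots,\lambda_m$, such that
\[
\sum_{i=1}^n\|f_i-g_i\|^2\le2C_0\frac{\lambda_1}{\lambda_m}\bigg(\sum_{k=1}^m|\lambda_k-\mu_k|+\sum_{i=1}^n\big|\|f_i\|^2-d_i\big|\bigg).
\]
\end{cor}

\begin{proof}
Denote the expression in parentheses by $r$. Let $F$ be the matrix with columns $f_i$, and let $F_1$ be obtained by replacing its singular values $\sqrt{\mu_k}$ with $\sqrt{\lambda_k}$. Then $\|F-F_1\|_2^2\le r$, and $A=F_1^*F_1$ satisfies $\|\diag A-\bd\|_1\le r$. Theorem \ref{main} gives $B$ with diagonal $\bd$, $\bl(B)=\bl(A)$, and $\|A-B\|_2^2\le C_0\lambda_1r$.

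Write $B=G^*G$, where $G$ is an $m\times n$ matrix. Multiplying $G$ on the left by a unitary, we may assume that $F_1G^*\ge0$. Then $\tr(F_1G^*)=\|A^{1/2}B^{1/2}\|_1\ge\tr(A^{1/2}B^{1/2})$, and so
\[
\|F_1-G\|_2^2\le\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_2^2/\lambda_m .
\]
The last step uses that the square root has Lipschitz constant $\lambda_m^{-1/2}$ on $\{0\}\cup[\lambda_m,\infty)$. The columns of $G$ are the required vectors.
\end{proof}

\section{Main result for compact operators}\label{S7}

In this final section we prove Theorem \ref{maincpt}. A weak limit of finite-dimensional solutions could lose eigenvalues, so we avoid taking one. Instead, we start from an operator in the orbit of $T$ that already has diagonal $\bd$, and we bring it close to $T$ by a unitary that acts on finitely many coordinates.

Following \cite{bj1}, for real sequences $\bl,\bd\in c_0$ and $\alpha\ne0$ let
\[
\delta(\alpha,\bl,\bd)=
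\begin{cases}
\sum_k(\lambda_k-\alpha)_+-\sum_i(d_i-\alpha)_+&\alpha>0,\\
\sum_k(\alpha-\lambda_k)_+-\sum_i(\alpha-d_i)_+&\alpha<0.
\end{cases}
\]
For two sequences in $\R^n$ with equal sums, extended by zeros, this agrees with Definition \ref{deltadef}. The \emph{excesses} of the pair $(\bl,\bd)$ are
\[
\sigma_+=\liminf_{\alpha\searrow0}\delta(\alpha,\bl,\bd)\qquad\text{and}\qquad\sigma_-=\liminf_{\alpha\nearrow0}\delta(\alpha,\bl,\bd).
\]
We use the following part of the theorem of Bownik and Jasper \cite[Proposition 2.7 and Theorem 10.1]{bj1}.

\begin{thm}\label{bj}
Let $T$ be a compact self-adjoint operator with eigenvalue list $\bl$, and let $\bd\in c_0$. If $\bd\in\mathcal D(T)$, then $\delta(\alpha,\bl,\bd)\ge0$ for all $\alpha\neq0$, and
\[
\sum_{d_i>0}d_i<\infty\implies\sigma_-\ge\sigma_+,\qquad\sum_{d_i<0}|d_i|<\infty\implies\sigma_+\ge\sigma_- .
\]
Conversely, if these conditions hold and both excesses are positive, then $\bd\in\mathcal D(T)$.
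\end{thm}

For a self-adjoint matrix or compact operator $B$ we abbreviate $\delta_B(\alpha)=\delta(\alpha,\bl(B),\diag B)\ge0$. For a matrix this function is defined and continuous on all of $\R$. We write $T_n$ for the compression of $T$ to $\lspan\{e_1,\ldots,e_n\}$, and $\bd|_n=(d_1,\ldots,d_n)$. An $n\times n$ matrix is identified with its extension by zero.

The function $B\mapsto\tr(B-\alpha)_+$ is convex and unitarily invariant, so it does not increase when off-diagonal blocks are deleted. Hence, $\delta_{T_n}(\alpha)$ is nondecreasing in $n$. By the min-max principle, the $k$th largest eigenvalues of the positive and negative parts of $T_n$ increase to those of $T$. In particular, $\delta_{T_n}(\alpha)\to\delta_T(\alpha)$ for $\alpha\ne0$. The first lemma provides control at the remaining point $\alpha=0$.

\begin{lem}\label{choice}
Let $\bd\in\mathcal D(T)$ and $c<\min(\sigma_+,\sigma_-)$. Then there is an operator $S$, unitarily equivalent to $T$, such that $\diag S=\bd$ and $\delta_{S_n}(0)>c$ for all large $n$.
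\end{lem}

\begin{proof}
We may assume that $c\ge0$. Fix $c'$ with $c<c'<\min(\sigma_+,\sigma_-)$. Choose $N$ so large that $h=c'/N$ satisfies $\delta(\alpha,\bl,\bd)>c'$ for $0<|\alpha|\le2h$. Pick $2N$ distinct indices such that the sum of $|d_i|$ over them is less than $\min(c'-c,h)$, and let $n$ exceed all of them. Define $\tilde\bd$ by adding $h$ to $d_i$ at $N$ of these indices and subtracting $h$ at the other $N$.

Matching the two groups of indices in pairs shows that $\bd|_n\prec\tilde\bd|_n$. The continuous function $\vartheta(\alpha)=\delta(\alpha,\tilde\bd|_n,\bd|_n)$ takes values in $[0,c']$, vanishes for $|\alpha|\ge2h$, and satisfies $\vartheta(0)>c$. Therefore,
\[
\delta(\alpha,\bl,\tilde\bd)=\delta(\alpha,\bl,\bd)-\vartheta(\alpha)\ge0\qquad\text{for }\alpha\ne0,
\]
and the excesses of $(\bl,\tilde\bd)$ are $\sigma_\pm-\vartheta(0)>0$. By both directions of Theorem \ref{bj}, some unitary conjugate $\tilde S$ of $T$ has diagonal $\tilde\bd$. Since $\bd|_n\prec\tilde\bd|_n\prec\bl(\tilde S_n)$, the Schur-Horn theorem gives a unitary on the first $n$ coordinates that conjugates $\tilde S$ to an operator $S$ with diagonal $\bd$. Finally, $\delta_{S_n}(0)=\delta_{\tilde S_n}(0)+\vartheta(0)>c$, and this persists for larger $n$ by monotonicity.
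\end{proof}

Fix an integer $m\ge1$. For a compact self-adjoint $B$, let $B^\circ$ be obtained from $B$ by deleting all off-diagonal entries in the first $m$ rows and the first $m$ columns. The loss of majorization caused by this operation is
\[
\ell(\alpha,B)=\delta(\alpha,\bl(B),\bl(B^\circ))=\delta_B(\alpha)-\delta_{B^\circ}(\alpha),\qquad\alpha\ne0 .
\]

\begin{lem}\label{cont}
The function $\ell$ extends to $\alpha=0$ so that it is jointly continuous in $\alpha\in\R$ and in $B$, with respect to the operator norm.
\end{lem}

\begin{proof}
The operator $R=B-B^\circ$ has rank at most $2m$ and trace zero. We claim that
\begin{equation}\label{integral}
\ell(\alpha,B)=\int_0^1\tr\big(\mathbf 1_{(0,\infty)}(M_s)R\big)\,ds,\qquad\text{where }M_s=B^\circ+sR-\alpha .
\end{equation}
For $\alpha>0$ the integrand is a subgradient of the finite convex function $s\mapsto\tr(M_s)_+$. For $\alpha<0$ it equals $-\tr(\mathbf 1_{(-\infty,0]}(M_s)R)$, which is a subgradient of $s\mapsto\tr(-M_s)_+$. This proves \eqref{integral}, and we use this formula as the definition at $\alpha=0$.

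Fix $(\alpha,B)$ and let $Q_s$ be the projection onto $\ker M_s$. If $x\in\ker M_s$ and $x'\in\ker M_{s'}$ with $s\ne s'$, then $\langle Rx,x'\rangle=0$. Hence, $Q_sRQ_s\ne0$ for at most $2m$ values of $s$. Fix any other $s$, and let $Q=Q_s$ and $P=\mathbf 1_{(0,\infty)}(M_s)$.

Suppose that $(\alpha_j,B_j)\to(\alpha,B)$, and let $P_j$ and $R_j$ be the corresponding operators. If $f$ is continuous and vanishes near $0$, then $f\mathbf 1_{(0,\infty)}$ is continuous, and so $P_jf(M_s)\to Pf(M_s)$ in norm. It follows that $P_j(\mathbf I-Q)\to P$ strongly. Since $R=(\mathbf I-Q)R+QR(\mathbf I-Q)$ has finite rank,
\[
\tr(P_jR)=\tr(P_j(\mathbf I-Q)R)+\tr((\mathbf I-Q)P_jQR)\to\tr(PR)+\tr(PQR)=\tr(PR).
\]
Also $R_j\to R$ in trace norm, because the ranks are bounded. The dominated convergence theorem applied to \eqref{integral} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maincpt}]
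Let $\bl$ be the eigenvalue list of $T$, $r=\|\diag T-\bd\|_1$, and $w=\diam\sigma(T)$. We may assume that $0<r<\infty$, and then $w>0$. Let $\eps>0$, and fix $m$ such that $\|T-T_m\|_p<\eps$. The function $\ell$ refers to this $m$.

\textbf{Step 1.} We choose an operator with diagonal $\bd$. For $\alpha\ne0$,
\begin{equation}\label{loss}
\ell(\alpha,T)\le\delta_T(\alpha)\le\delta(\alpha,\bl,\bd)+r .
\end{equation}
By Lemma \ref{cont}, $\ell(0,T)\le\min(\sigma_+,\sigma_-)+r$. Let $S$ be given by Lemma \ref{choice} with $c=\ell(0,T)-2r$. By the choice of $S$ and by \eqref{loss}, each $\alpha\in\R$ satisfies
\begin{equation}\label{dini}
\delta_{S_n}(\alpha)>\ell(\alpha,T)-2r
\end{equation}
for large $n$. The sets of $\alpha$ on which \eqref{dini} holds are open, increase with $n$, and contain all $\alpha$ with $|\alpha|\ge\|T\|_\infty$. By compactness, for large $n$ the inequality \eqref{dini} holds on all of $\R$.

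\textbf{Step 2.} We move $S_n$ close to $T$. Let $A_n$ be the $n\times n$ matrix with the eigenvectors of $T_n$ and the eigenvalues of $S_n$, matched in nonincreasing order. The $k$th eigenvalue of an $n\times n$ matrix is the $k$th eigenvalue of its positive part minus the $(n+1-k)$th eigenvalue of its negative part. For both $T_n$ and $S_n$, the eigenvalue lists of these two parts increase to those of $T$, and hence converge to them in $\ell^p$. It follows that $\|A_n-T_n\|_p\to0$, and so $\|A_n-T\|_p\to0$.

Using Lemma \ref{cont}, fix $n>m$ so large that \eqref{dini} holds for all $\alpha$ and
\begin{gather}
\ell(\alpha,A_n)\le\ell(\alpha,T)+r\quad\text{for all }\alpha\in\R,\qquad\sum_{i=1}^m|\langle A_ne_i,e_i\rangle-d_i|\le2r,\label{n1}\\
\|A_n-T\|_p<\eps,\qquad\|A_n-(A_n)_m\|_p<\eps,\qquad\|S-S_n\|_p<\eps .\label{n2}
\end{gather}
In the first condition only $|\alpha|\le\|T\|_\infty$ matters, since otherwise both values of $\ell$ vanish.

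\textbf{Step 3.} We adjust the last $n-m$ diagonal entries of $A_n$. By \eqref{dini} and \eqref{n1},
\[
\delta(\alpha,\bl(A_n^\circ),\bd|_n)=\delta_{S_n}(\alpha)-\ell(\alpha,A_n)\ge-3r\qquad\text{for all }\alpha\in\R.
\]
Let $\bnu$ be the eigenvalue list of the compression of $A_n$ to $\lspan\{e_{m+1},\ldots,e_n\}$, and let $\hat\bd=(d_{m+1},\ldots,d_n)$. By \eqref{n1} we have $\delta(\alpha,\bnu,\hat\bd)\ge-5r$. Since $\tr A_n=\tr S_n$, the sums of $\bnu$ and $\hat\bd$ differ by at most $2r$. Lemma \ref{approx} gives $\bd'\prec\bnu$ with $\|\bd'-\hat\bd\|_1\le12r$. By the Schur-Horn theorem, a unitary acting on $\lspan\{e_{m+1},\ldots,e_n\}$ conjugates $A_n$ to a matrix $A$ whose last $n-m$ diagonal entries are $\bd'$. This conjugation fixes $(A_n)_m$, so
\[
\|\diag A-\bd|_n\|_1\le14r\qquad\text{and}\qquad\|A-A_n\|_p\le2\eps .
\]

\textbf{Step 4.} We have $\bd|_n\prec\bl(S_n)=\bl(A)$ and $\diam\sigma(A)\le w$. By Theorem \ref{main}, there is a unitary $n\times n$ matrix $V$ such that $B=VS_nV^*$ has diagonal $\bd|_n$ and
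\[
\|A-B\|_p^2\le\|A-B\|_2^2\le14\,C_0wr .
\]
The operator $T'=(V\oplus\mathbf I)S(V\oplus\mathbf I)^*$ is unitarily equivalent to $T$, and its diagonal is $\bd$. Moreover, $\|T'-B\|_p=\|S-S_n\|_p<\eps$. By \eqref{n2},
\[
\|T'-T\|_p\le(14\,C_0wr)^{1/2}+4\eps .
\]
The theorem follows by taking $\eps$ sufficiently small.
\end{proof}

\begin{remark}
We do not know whether the conclusion of Theorem \ref{maincpt} holds with $p=2$ for compact operators that are not Hilbert-Schmidt. It fails for non-compact operators. Let $P$ be the direct sum of infinitely many $2\times2$ matrices with all entries $\frac12$, and let $\bd=(\frac12+\eps,\frac12,\frac12,\ldots)$, where $0<\eps<\frac12$. Then $\bd\in\mathcal D(P)$ by Kadison's theorem \cite{k2}. Suppose that $Q$ is a projection with diagonal $\bd$ and that $Q-P$ is Hilbert-Schmidt. Then $P(Q-P)P+P^\perp(Q-P)P^\perp$ is trace class and has integer trace, see \cite{arv}. However, $P$ commutes with the projection onto the first $2n$ coordinates, so this trace equals $\lim_n\sum_{i\le2n}(d_i-\frac12)=\eps$.
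\end{remark}

\end{document}
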